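\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short proof of stability for the Monge-Amp\`ere equation]{A short proof of stability for the Monge-Amp\`ere equation on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with exponent $1/n$, of the Ko\l odziej-Nguyen stability theorem for the complex Monge-Amp\`ere equation on a compact Hermitian manifold. The main step is one integration by parts, applied to a logarithm of the difference of two solutions. An example shows that the positivity assumption on the density cannot be dropped.
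\end{abstract}

\maketitle

\section{introduction}

Yau \cite{Y} solved the complex Monge-Amp\`ere equation with smooth positive data on compact K\"ahler manifolds. Ko\l odziej showed that a density in $L^p$, $p>1$, still gives a continuous solution \cite{K98}, and that this solution depends on the density in a H\"older continuous way (\cite{K03}, see also \cite{DZ}). Such stability estimates contain the uniqueness of solutions and are the usual route to their H\"older regularity. Their proofs rest on the comparison principle.

On a compact Hermitian manifold the smooth equation was solved by Tosatti and Weinkove \cite{TW}, following work of Cherrier \cite{Ch}. Uniform bounds and continuous solutions for $L^p$ densities were obtained in \cite{DK} and \cite{KN15}. Here the comparison principle fails, and stability is harder. Ko\l odziej and Nguyen \cite[Theorem A]{KN19} proved it, with any exponent less than $1/(n+1)$, when one of the two densities is bounded away from zero. Their main tool is a lower bound for the Laplacian mass of one solution on the collars between level sets of the difference of the solutions. Lu, Phung and T\^o \cite{LPT} streamlined the other half of the argument and raised the exponent to $1/n$, but they quote the collar estimate. The extension in \cite{KN21} also follows the scheme of \cite{KN19}, and we know of no proof that avoids it. Short arguments are available when the right hand side contains the factor $e^u$ \cite[Theorem 1.1]{LPT}, or when the $L^1$ distance between the solutions is allowed in the bound \cite[Section 2]{GS}. Neither of these estimates gives uniqueness for the equation considered here.

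\medskip
\textit{Results.}
Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n>1$. We prove the stability theorem in the following form.

\medskip
\noindent{\bf Theorem A.} {\em
Let $p>1$ and $A\geq1$, and let $f,g\geq 0$ satisfy $\|f\|_p,\|g\|_p\leq A$. Suppose that $u,v$ are continuous $\omega$-psh functions with
\[
(\omega+dd^cu)^n=f\omega^n,\qquad (\omega+dd^cv)^n=g\omega^n,\qquad \sup_Xu=\sup_Xv=0 .
\]
If $f\geq c_0>0$, then there is a constant $C=C(X,\omega,p,A,c_0)$ such that
\[
\|u-v\|_\infty\leq C\,\|f^{1/n}-g^{1/n}\|_{np}\leq C\,\|f-g\|_p^{1/n}.
\]
}

Since $\|f-g\|_p\leq 2A$, the exponent $1/n$ may be replaced by any smaller positive one. Thus Theorem A contains \cite[Theorem A]{KN19} and its improvement \cite[Theorem 1.3]{LPT}.

To describe the proof, let $\varphi=u-v$, take $\varepsilon>\|f^{1/n}-g^{1/n}\|_{np}$, and put
\[
H=\log\Big(1+\frac{\varphi-\min\varphi}{\varepsilon}\Big),\qquad L=\max_X H .
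\]
A barrier shows that $H\leq C$ on a set of definite volume, and that $H\geq L-C$ on another such set. By the Poincar\'e inequality the gradient of $H$ has $L^1$ norm at least $L/C-C$. On the other hand, one integration by parts over $X$ bounds this norm by $C\sqrt{1+L}$, because the energy is quadratic in $H$ while the torsion term is linear in $H$. Hence $L\leq C$, which is the theorem.

This logarithmic estimate is the new step. It replaces the collar estimate, the use of Stokes' theorem on level sets, the dyadic summation and the division into cases in \cite{KN19}. The proof also works directly with the given continuous solutions and solves no equation on $X$. So it does not need the theorems of Cherrier and Tosatti-Weinkove, the existence theorem and capacity estimates of \cite{KN15}, Gauduchon metrics, or the detour through the equation with the factor $e^u$ made in \cite{LPT}. Apart from the Poincar\'e inequality we use only the four classical facts listed in Section~\ref{S1}. Everything else is proved here, including the minimum principle and the uniform bound for solutions.

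Several ideas are borrowed. The two-part plan comes from \cite{KN19}, and so does the way in which $f\geq c_0$ is used, namely through the pointwise inequality \eqref{pointwise} and an $L^1$ gradient bound. The barrier is a variant of those in \cite{K03}, \cite[Lemma 3.4]{KN19} and \cite{LPT}, and a similar one appears in \cite{GS}. We build it from the subsolutions of Guedj and Lu \cite{GL}. Estimating the gradient of the logarithm of a positive solution is a classical device, familiar from Moser's proof of the Harnack inequality \cite{Mo}.

The question of removing or weakening the assumption $f\geq c_0$ was raised in \cite{KN19}. The last section shows that for uniqueness it can be weakened but not removed. We have not found this in the literature.

\medskip
\noindent{\bf Theorem B.} {\em
Consider the equation $(\omega+dd^cu)^n=f\omega^n$, $\sup_Xu=0$, where $0\leq f\in L^p$, $p>1$, and $u$ is continuous and $\omega$-psh.
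\begin{itemize}
\item[(i)] Suppose that $f$ vanishes outside a connected open set $\Omega$ and is bounded away from zero on each compact subset of $\Omega$. Then there is at most one solution.
\item[(ii)] On $\mathbb P^n$, $n\geq3$, there are a Hermitian metric $\omega$ and a smooth $f\geq 0$, with $\{f>0\}$ having two components, for which there are infinitely many solutions.
\end{itemize}
}

\section{preliminaries}\label{S1}

We write $dd^c=i\partial\bar\partial$, $\omega_u=\omega+dd^cu$ and $\cP=PSH(\omega)\cap C(X)$. Volumes and $L^r$ norms refer to the measure $\omega^n$. After scaling $\omega$ we may assume that $\Vol(X)=1$. The following facts are used without proof.

\begin{itemize}
\item[(F1)] \textit{Bedford-Taylor calculus} (\cite{BT}; see \cite{DK} for non-closed forms). Consider, on an open set, positive currents $\vartheta+dd^cu$, where $\vartheta$ is a smooth real $(1,1)$-form and $u$ is continuous. Such potentials $u$ lie in $W^{1,2}_{loc}$. Wedge products of these currents are well defined positive currents, and remain so with one extra factor $d(u-v)\wedge d^c(u-v)$, where $u,v$ are two such potentials. The products are weakly continuous under locally uniform convergence of the forms and the potentials. By the Chern-Levine-Nirenberg inequality, the total mass of $\omega_{u_1}\wedge\dots\wedge\omega_{u_n}$, $u_j\in\cP$, is bounded in terms of $X$, $\omega$ and $\max_j\|u_j\|_\infty$.

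\item[(F2)] Each $u\in\cP$ is a uniform limit of smooth elements of $\cP$ \cite{Ri}. If $\sup_Xu=0$, then $\|u\|_1\leq C(X,\omega)$, by the usual compactness of psh functions.

\item[(F3)] \textit{The Dirichlet problem in a ball} \cite{K96,K98}. Let $B\subset\mathbb C^n$ be a ball and $0\leq G\in L^q(B)$, $q>1$. There is $w\in PSH(B)\cap C(\overline B)$ with $(dd^cw)^n=G\,dV$ and $w|_{\partial B}=0$. Its sup norm is bounded in terms of $B$, $q$ and an upper bound for $\|G\|_{L^q(B)}$.

\item[(F4)] \textit{The arithmetic-geometric mean inequality} \cite{K03,Di}. Let $U$ be a continuous psh function on an open subset of $\mathbb C^n$, and let $\gamma>0$ be a $(1,1)$-form with constant coefficients. If $(dd^cU)^n\geq h\gamma^n$ with $0\leq h\in L^1_{loc}$, then $dd^cU\wedge\gamma^{n-1}\geq h^{1/n}\gamma^n$.
\end{itemize}

For $u\in\cP$ the coefficients of $\omega_u$ are measures. Their absolutely continuous parts define a semipositive form $\hat\omega_u\leq\omega_u$ with integrable coefficients. Products involving $\hat\omega_u$ are taken pointwise almost everywhere. The first lemma, in the spirit of \cite[Section 5]{BT}, lets us apply linear algebra to non-smooth solutions.

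\begin{lemma}\label{ac}
Let $u,v\in\cP$ and $\varphi=u-v$.
\begin{itemize}
\item[(a)] We have $\omega_u^n\geq\hat\omega_u^n$ and $d\varphi\wedge d^c\varphi\wedge\omega_u^{n-1}\geq d\varphi\wedge d^c\varphi\wedge\hat\omega_u^{n-1}$.
\item[(b)] If $\omega_u^n\geq f\omega^n$ with $0\leq f\in L^1$, then $\hat\omega_u^n\geq f\omega^n$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Mollify $u$, $v$ and $\omega$ in a chart. The mollifications of $\omega_u$ are semipositive and tend to $\hat\omega_u$ a.e., and those of $d\varphi$ tend to $d\varphi$ a.e. By (F1) their products converge weakly to the left hand sides. Now apply Fatou's lemma.

(b) Fix $\eta>0$. Each point has a coordinate neighbourhood with a quadratic polynomial $P$ such that $\omega\leq dd^cP\leq(1+\eta)\omega$. There $U=u+P$ is psh, $(dd^cU)^n\geq f\omega^n$, and the absolutely continuous part of $dd^cU$ is at most $\hat\omega_u+\eta\omega$. So (F4) gives
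\[
(\hat\omega_u+\eta\omega)\wedge\gamma^{n-1}\geq (f\omega^n/\gamma^n)^{1/n}\,\gamma^n .
\]
At almost every point $x$ this holds for a countable dense set of forms $\gamma>0$, hence for all of them. The choice $\gamma=(\hat\omega_u+\eta\omega)(x)$ yields $(\hat\omega_u+\eta\omega)^n\geq f\omega^n$ at $x$. Let $\eta\to0$ along a sequence.
\end{proof}

The torsion of $\omega$ is handled by a single formula.

\begin{lemma}[integration by parts]\label{ibp}
Let $u,v\in\cP$, $\varphi=u-v$ and $T_k=\omega_u^k\wedge\omega_v^{n-1-k}$, $0\leq k\leq n-1$. If $\chi$ is of class $C^2$ near the range of $\varphi$, then
\[
\Big|\int_X\big[\chi'(\varphi)(\omega_u-\omega_v)+\chi''(\varphi)\,d\varphi\wedge d^c\varphi\big]\wedge T_k\Big|
\leq C\int_X|\chi(\varphi)|\,(\omega+\omega_u+\omega_v)^n ,
\]
where $C$ depends only on $X$ and $\omega$.
\end{lemma}

\begin{proof}
By (F1) and (F2) we may take $u,v$ smooth. The integral on the left is then $\int_Xdd^c\chi(\varphi)\wedge T_k=\int_X\chi(\varphi)\,dd^cT_k$. Since $d\omega_u=d\omega_v=d\omega$, the form $dd^cT_k$ is a sum of at most $n^2$ terms $dd^c\omega\wedge R$ and $d\omega\wedge d^c\omega\wedge R'$, where $R$ and $R'$ are products of copies of $\omega_u$ and $\omega_v$. The coefficients of a positive form are controlled by its trace. Hence these terms are bounded in absolute value by $C\omega^2\wedge R$ and $C\omega^3\wedge R'$, and so by $C(\omega+\omega_u+\omega_v)^n$.
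\end{proof}

The next statement is a form of \cite[Proposition 2.5]{KN19}, which was deduced from the modified comparison principle of \cite{KN15}. We compare consecutive mixed masses, as in the proof of that principle, but with a weight in place of a sublevel set.

\begin{proposition}[minimum principle]\label{min}
Let $u,\psi\in\cP$, with $\omega_\psi\geq\eta\omega$ for some $\eta>0$, and let $c>1$. Then the inequality $\omega_\psi^n\geq c\,\omega_u^n$ cannot hold on an open set containing all minimum points of $u-\psi$.
\end{proposition}

\begin{proof}
Suppose that it does, and add a constant to $\psi$ so that $\min(u-\psi)=0$. For small $\tau>0$ the function $w=(\tau-u+\psi)_+$ is supported in that open set. Put
\[
a_k=\int_Xw^2\,\omega_u^k\wedge\omega_\psi^{n-k},\qquad a=\max_{0\leq k\leq n}a_k .
\]
Then $a\geq a_0>0$ and $a_n\leq a_0/c\leq a/c$. Apply Lemma~\ref{ibp} to $u,\psi$ and the convex function $\chi(t)=(\tau-t)_+^3/3$. Since $w\leq\tau$ and $\omega\leq\omega_\psi/\eta$, we get
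\[
a_k-a_{k+1}\leq C\int_Xw^3(\omega+\omega_u+\omega_\psi)^n\leq C'\tau a ,
\]
with $C'$ independent of $\tau$. Summing gives $a\leq a_n+nC'\tau a\leq(1/c+nC'\tau)\,a$, which is false for small $\tau$.
\end{proof}

The last lemma and its proof are taken from Guedj and Lu \cite[Section 2]{GL}.

\begin{lemma}[subsolutions]\label{sub}
For $q>1$ there is $m=m(X,\omega,q)>0$ with the following property. If $F\geq0$ and $\|F\|_{nq}\leq m$, then some $\rho\in\cP$ satisfies
\[
\osc\rho\leq1,\qquad \omega_\rho\geq\omega/2,\qquad \omega_\rho^n\geq F^n\omega^n .
\]
\end{lemma}

\begin{proof}
Cover $X$ by coordinate balls $B_j=\{|z|<1\}$, $1\leq j\leq N$, such that the balls $B_j'=\{|z|<2\}$ are relatively compact in their charts. Let $G\geq0$ and $\|G\|_q\leq1$. By (F3) there are continuous psh functions $w_j$ on $B_j'$ with $(dd^cw_j)^n=G\omega^n$ and $-C_0\leq w_j\leq0$, where $C_0>0$ does not depend on $G$.

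Fix $\sigma_j\in C^\infty(X)$ equal to $C_0(|z|^2-2)$ on $B_j'$. Let $\rho_j=\max(w_j,\sigma_j)$ on $B_j'$ and $\rho_j=\sigma_j$ elsewhere. Then $\rho_j=w_j$ on $B_j$ and $\rho_j=\sigma_j$ near $\partial B_j'$. Hence $\rho_j$ is continuous, $|\rho_j|\leq C_1$ and $dd^c\rho_j\geq-C_1\omega$, with $C_1$ independent of $G$.

Take $m=1/(2NC_1)$, $G=(F/m)^n$ and $\rho=m\sum_j\rho_j$. Then $|\rho|\leq1/2$ and $\omega_\rho\geq\omega/2$. On $B_j$ we have $\omega_\rho\geq m\,dd^cw_j$, so $\omega_\rho^n\geq F^n\omega^n$.
\end{proof}

\section{stability estimates and uniqueness}\label{S2}

Throughout this section $p>1$, $A\geq1$ and $\varepsilon>0$, and $u,v\in\cP$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
\omega_u^n=f\omega^n,\qquad\omega_v^n=g\omega^n,\qquad\sup_Xu=\sup_Xv=0,\\
\|f\|_p,\ \|g\|_p\leq A,\qquad\|f^{1/n}-g^{1/n}\|_{np}\leq\varepsilon .
\end{gathered}
\end{equation}
The positive constants $C,K,\delta$ depend only on $X,\omega,p,A$, and $C$ may change from line to line.

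\begin{theorem}\label{main}
If \eqref{hyp} holds and $f\geq c_0>0$, then $\|u-v\|_\infty\leq e^{C/c_0}\,\varepsilon$.
\end{theorem}

Theorem A follows on letting $\varepsilon$ decrease to $\|f^{1/n}-g^{1/n}\|_{np}$ and using the inequality $|f^{1/n}-g^{1/n}|^n\leq|f-g|$. For the proof set
\[
\varphi=u-v,\qquad t_0=\min_X\varphi,\qquad H=\log\Big(1+\frac{\varphi-t_0}{\varepsilon}\Big),\qquad L=\max_XH .
\]
The two lemmas below use only \eqref{hyp}, which is symmetric in $u$ and $v$. They do not require $f\geq c_0$, nor that $\varepsilon$ be small.

\begin{lemma}[volume near the minimum]\label{vol}
There are $K$ and $\delta$ such that the set
\[
E=\{\varphi<t_0+K(1+\|v\|_\infty)\,\varepsilon\}
\]
satisfies $\Vol(E\cap\{f>0\})\geq\delta$.
\end{lemma}

\begin{proof}
Let $q=(p+1)/2$ and take $m$ from Lemma~\ref{sub}. Put $K=3/m$ and $\lambda=2\varepsilon/m$, and define $\delta$ by $A\delta^{1/q-1/p}=(m/4)^n$. If the assertion fails, H\"older's inequality gives $\|f\mathbf 1_E\|_q\leq(m/4)^n$. Then
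\[
F=\lambda^{-1}|f^{1/n}-g^{1/n}|+2f^{1/n}\mathbf 1_E
\]
has $\|F\|_{nq}\leq m/2+m/2$. Let $\rho$ be the function given by Lemma~\ref{sub}, and set
\[
\psi=\frac{v+\lambda\rho}{1+\lambda},\qquad\text{so that}\qquad\omega_\psi\geq\frac{\lambda}{2(1+\lambda)}\,\omega .
\]
The function $\det^{1/n}$ is concave on semipositive matrices. Together with Lemma~\ref{ac}(b), applied to $v$ and $\rho$, this gives
\[
\Big(\frac{\hat\omega_\psi^n}{\omega^n}\Big)^{1/n}\geq\frac{g^{1/n}+\lambda F}{1+\lambda}\geq\frac{1+2\lambda}{1+\lambda}\,f^{1/n}\qquad\text{a.e. on }E .
\]
By Lemma~\ref{ac}(a) we get $\omega_\psi^n\geq c\,\omega_u^n$ on the open set $E$, with a constant $c>1$. However, $u-\psi=\varphi-(\psi-v)$ and
\[
\osc(\psi-v)\leq\lambda\osc(\rho-v)<K(1+\|v\|_\infty)\,\varepsilon .
\]
So every minimum point of $u-\psi$ lies in $E$. This contradicts Proposition~\ref{min}.
\end{proof}

The lemma contains the uniform estimate of \cite{DK}. Indeed, apply it with $(v,g,\varepsilon)$ replaced by $(0,1,A^{1/n}+1)$. It says that $|u|>\|u\|_\infty-C$ on a set of volume at least $\delta$, whereas $\|u\|_1\leq C$ by (F2). The same holds for $v$. In view of (F1) we obtain
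\begin{equation}\label{unif}
\|u\|_\infty+\|v\|_\infty\leq C,\qquad\int_X(\omega+\omega_u+\omega_v)^n\leq C .
\end{equation}

\begin{lemma}[logarithmic gradient estimate]\label{log}
We have
\[
\int_X\sqrt f\,|\partial H|\,\omega^n\leq C\sqrt{1+L}.
\]
\end{lemma}

\begin{proof}
Write $H=\chi(\varphi)$ with $\chi(t)=\log(1+(t-t_0)/\varepsilon)$. On the range of $\varphi$,
\[
0\leq\chi\leq L,\qquad0<\chi'\leq1/\varepsilon,\qquad\chi''=-(\chi')^2 .
\]
The current $T=\sum_{k=0}^{n-1}\omega_u^k\wedge\omega_v^{n-1-k}$ satisfies $(\omega_u-\omega_v)\wedge T=(f-g)\omega^n$. Summing Lemma~\ref{ibp} over $k$ and using \eqref{unif}, we find
\[
\int_X\chi'(\varphi)^2\,d\varphi\wedge d^c\varphi\wedge T\leq\frac{\|f-g\|_1}{\varepsilon}+CL .
\]
Since $|f-g|\leq n|f^{1/n}-g^{1/n}|(f+g)^{1-1/n}$, H\"older's inequality gives $\|f-g\|_1\leq C\varepsilon$. We keep only the term $\omega_u^{n-1}$ of $T$ and apply Lemma~\ref{ac}(a) to get
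\begin{equation}\label{energy}
\int_XdH\wedge d^cH\wedge\hat\omega_u^{n-1}\leq C(1+L).
\end{equation}
At almost every point choose an $\omega$-unitary frame in which $\hat\omega_u$ is diagonal, with eigenvalues $\lambda_j\geq0$. By Lemma~\ref{ac}(b) we have $\prod_j\lambda_j\geq f$. Hence
\begin{equation}\label{pointwise}
\begin{aligned}
f\,|\partial H|^2&\leq\Big(\sum_j\lambda_j\Big)\Big(\sum_j|\partial_jH|^2\prod_{k\neq j}\lambda_k\Big)\\
&=n^2\,\frac{\hat\omega_u\wedge\omega^{n-1}}{\omega^n}\cdot\frac{dH\wedge d^cH\wedge\hat\omega_u^{n-1}}{\omega^n}.
\end{aligned}
\end{equation}
Take square roots, integrate, and use the Cauchy-Schwarz inequality. The integral of the first factor is bounded by \eqref{unif}, and that of the second by \eqref{energy}.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{main}]
Apply Lemma~\ref{vol} to $(u,v)$ and to $(v,u)$, and recall \eqref{unif}. For some $C_1=C_1(X,\omega,p,A)$, both of the sets
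\[
E_-=\{\varphi<\min\varphi+C_1\varepsilon\},\qquad E_+=\{\varphi>\max\varphi-C_1\varepsilon\}
\]
have volume at least $\delta$. Put $b=\log(1+C_1)$. On $E_-$ we have $H\leq b$. On $E_+$ we have $e^L\leq e^H+C_1\leq e^{H+b}$, that is, $H\geq L-b$. If $\overline H$ is the mean of $H$, it follows that $\|H-\overline H\|_1$ is at least $\delta(\overline H-b)$ and at least $\delta(L-b-\overline H)$. We add these two bounds, and then use the $L^1$ Poincar\'e inequality on $X$ and Lemma~\ref{log}:
\begin{equation}\label{end}
\delta(L-2b)\leq2\int_X|H-\overline H|\,\omega^n\leq C\int_X|\partial H|\,\omega^n\leq C\sqrt{\frac{1+L}{c_0}} .
\end{equation}
Since $c_0\leq A$, this gives $L\leq C/c_0$. Finally, $\sup u=\sup v$ implies $\min\varphi\leq0\leq\max\varphi$. Therefore
\[
\|\varphi\|_\infty\leq\osc\varphi=(e^L-1)\,\varepsilon\leq e^{C/c_0}\varepsilon .\qedhere
\]
\end{proof}

Uniqueness follows at once, and so does the $L^1$ version \cite[Theorem 3.12]{KN19}, with a better exponent.

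\begin{corollary}
Under the assumptions of Theorem A, for each $0<\alpha<1/n$ there is $C_\alpha=C_\alpha(X,\omega,p,A,c_0)$ such that $\|u-v\|_\infty\leq C_\alpha\|f-g\|_1^\alpha$. In particular, $f=g$ implies $u=v$.
\end{corollary}

\begin{proof}
Define $r\in(1,p)$ by $1/r=n\alpha+(1-n\alpha)/p$. By H\"older's inequality, $\|f-g\|_r\leq(2A)^{1-n\alpha}\|f-g\|_1^{n\alpha}$. Apply Theorem A with $r$ in place of $p$.
\end{proof}

\section{densities with zeros}\label{S3}

\begin{proof}[Proof of Theorem B(i)]
Two solutions $u,v$ satisfy \eqref{hyp} with $g=f$ and any $\varepsilon>0$. By Lemma~\ref{vol}, the sets $E_\pm$ above meet $\Omega$ in volume at least $\delta$. Fix a smoothly bounded connected open set $\Omega'\Subset\Omega$ with $\Vol(\Omega\setminus\Omega')\leq\delta/2$. Then $\Vol(E_\pm\cap\Omega')\geq\delta/2$. On $\Omega'$ the Poincar\'e inequality holds and $f$ has a positive lower bound. Repeating \eqref{end} on $\Omega'$, we bound $L=\log(1+\varepsilon^{-1}\osc\varphi)$ independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $\osc\varphi=0$, so $u=v$.
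\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Write the points of $\mathbb P^n$ as $[z:w]$ with $z\in\mathbb C^2$, $w\in\mathbb C^{n-1}$, and let $t=\log(|z|^2/|w|^2)\in[-\infty,\infty]$. Where $t$ is finite, the forms
\[
\alpha=dd^c\log|z|^2,\qquad\beta=dd^c\log|w|^2,\qquad\gamma=dt\wedge d^ct
\]
are semipositive, of ranks $1$, $n-2$ and $1$. Their sum $\omega_0$ is positive definite. Indeed, the common kernel of $\alpha$ and $\beta$ is tangent to the curves $\lambda\mapsto[\lambda z:w]$, and $\partial t$ does not vanish along them.

Let $V$ be the $C^{1,1}$ function equal to $-x^2/2$ for $|x|\leq1$ and to $1/2-|x|$ for $|x|\geq1$. Since $dd^ct=\alpha-\beta$, for each real $s$ we have
\begin{equation}\label{ex}
\omega_0+dd^cV(t-s)=(1+V')\,\alpha+(1-V')\,\beta+(1+V'')\,\gamma ,
\end{equation}
with the derivatives taken at $t-s$. Almost everywhere the three coefficients are nonnegative and one of them vanishes. As $n\geq3$, the form \eqref{ex} is semipositive and has rank less than $n$.

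Choose a smooth nondecreasing function $\theta$ which equals $x$ on $[-3,3]$ and is locally constant for $|x|\geq4$. For $|s|\leq1$ put
\[
u_s=V(\theta(t)-s)\in C^{1,1}(\mathbb P^n).
\]
The maximum of $u_s$ is $0$ and is attained exactly on $\{t=s\}$, so these functions are distinct. On $\{|t|>2\}$ they are smooth and $u_s-u_0=\pm s$ is locally constant.

Next take smooth functions $\xi,\zeta\geq0$ on $\mathbb R$. We require that $\xi$ has compact support and equals $1$ on $[-3,3]$, and that $\zeta$ vanishes exactly on $[-2,2]$ and equals $1$ for $|x|\geq3$. With $\omega_{FS}$ the Fubini-Study form, define the Hermitian metric
\[
\omega=\xi(t)\,\omega_0+N\zeta(t)\,\omega_{FS},
\]
where $N>0$ is so large that $\omega+dd^cu_0>0$ on the compact set $\{|t|\geq3\}$.

On $\{|t|<3\}$ the form $\omega_{u_s}$ is the sum of \eqref{ex} and $N\zeta(t)\omega_{FS}$. So it is semipositive and degenerate almost everywhere on $\{|t|\leq2\}$. On $\{|t|>2\}$ it is positive definite and independent of $s$. The Monge-Amp\`ere measure of a $C^{1,1}$ function is computed pointwise almost everywhere. Hence $u_s\in\cP$ and $\omega_{u_s}^n=f\omega^n$, where $f$ does not depend on $s$ and
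\[
\{f>0\}=\{t<-2\}\cup\{t>2\}.
\]
Finally, $f$ is smooth, because it vanishes on $\{|t|<2\}$ and $u_0$ is smooth on $\{|t|>1\}$.
\end{proof}

\end{document}
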